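# Crystalline lifts of mod $p$ representations in the infinite residue field case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a complete discretely valued field of characteristic $0$ with infinite perfect residue field of characteristic $p$. We show that a mod $p$ representation of the absolute Galois group of $K$, of any dimension, has a crystalline lift as soon as its tame inertial characters do. In particular, crystalline lifts always exist when $K$ is absolutely unramified, or when its residue field contains or is contained in $\overline{\mathbb F}_p$. This extends the existence theorem of Emerton and Gee beyond finite residue fields. We also show that the condition on characters can fail, and that it is not sufficient for imperfect residue fields.

## 1. Introduction

Fontaine's theory of crystalline representations applies to every complete discretely valued field $K$ of characteristic $0$ whose residue field $k$ is perfect of characteristic $p$ [Fon94]. Reducing a lattice in such a representation gives a mod $p$ representation of the absolute Galois group $G_K$. For finite $k$, whether every mod $p$ representation arises in this way was a long-standing problem, solved by Emerton and Gee [EG23].

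Their proof compares dimensions of deformation spaces and uses local Tate duality. For infinite $k$ the deformation rings are not noetherian, and the obstruction groups can be infinite-dimensional. This leaves the following *open question: for which $K$ does every mod $p$ representation of $G_K$ have a crystalline lift?*

Our *first main result* says that, once unramified extensions of $K$ are taken into account, the only obstruction occurs in dimension one.

**Theorem 1.1** (Corollary 4.2). *Let $k$ be perfect. The following are equivalent.*

1. *For every finite unramified $K'/K$, every character $G_{K'}\to\overline{\mathbb F}_p^\times$ has a crystalline lift.*
2. *For every finite unramified $K'/K$ and every $n$, every representation $G_{K'}\to \mathrm{GL}_n(\overline{\mathbb F}_p)$ has a crystalline lift.*

The difficulty lies in lifting extension classes. Pulling the Hodge–Tate weights of two constituents apart makes their extensions crystalline, but it also creates obstructions in $H^2$. The main work of this article is to cancel these obstructions by moving Hodge filtrations. Our *second main result*, Theorem 1.6, shows that Theorem 1.1 fails for imperfect residue fields.

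### 1.1. The finite residue field case

A *lift* of $\bar\rho:G_K\to\mathrm{GL}_n(\overline{\mathbb F}_p)$ is a representation over the ring of integers of a finite extension of $\mathbb Q_p$ whose reduction becomes isomorphic to $\bar\rho$ over $\overline{\mathbb F}_p$. We do not semisimplify.

**Theorem 1.2** ([EG23, Theorem 1.2.2]). *If $k$ is finite, then every $\bar\rho$ has a crystalline lift, which can be chosen with regular Hodge–Tate weights.*

### 1.2. The infinite residue field case

#### 1.2.1. Liftable characters

Let $I\subset G_K$ be the inertia group, and let $\bar\chi:I\to\overline{\mathbb F}_p^\times$ be a character of order $m$. Its stabiliser under conjugation by $G_K$ is the Galois group of the unramified extension $K_{\bar\chi}:=K(\mu_m)$.

**Definition 1.3.** The character $\bar\chi$ is *liftable* if it is the restriction to $I$ of the reduction of a crystalline character of $G_{K_{\bar\chi}}$.

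#### 1.2.2. Main results

Theorem 1.1 follows from a statement about individual representations.

**Theorem 1.4** (Theorem 4.1). *Let $k$ be infinite and perfect. If every character occurring in $(\bar\rho|_I)^{\mathrm{ss}}$ is liftable, then $\bar\rho$ has a crystalline lift. The lift can be chosen so that a given Jordan–Hölder filtration of $\bar\rho$ lifts with it.*

There is no restriction on $p$, on $n$, or on the absolute Galois group $G_k$ of $k$. Write $e$ for the absolute ramification index of $K$.

**Corollary 1.5** (§5.1). *Let $k$ be perfect. Every mod $p$ representation of $G_K$ has a crystalline lift in each of the following cases:*

1. *$e$ is a power of $p$, for example $K=W(k)[1/p]$;*
2. *$k$ is algebraic over $\mathbb F_p$;*
3. *$k$ contains $\overline{\mathbb F}_p$.*

*For arbitrary $K$, the same conclusion holds over a fixed unramified extension of $K$ of degree at most $e$.*

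Some condition is needed: Example 5.1 gives a field with $e=2$ and a character with no crystalline lift.

For imperfect $k$ we use Brinon's notion of crystalline representation [Bri06].

**Theorem 1.6** (§5.2). *Let $p$ be odd and let $K$ be absolutely unramified. Assume that $1<[k:k^p]<\infty$ and that $\mathbb F_p$ is algebraically closed in $k$. Then condition (1) of Theorem 1.1 holds, but some two-dimensional mod $p$ representation of $G_K$ has no crystalline lift.*

**Remark 1.7.** Unlike Theorem 1.2, our results do not assert that the weights are regular. When $\bar\rho$ contains a non-liftable character, we do not decide whether it has a crystalline lift.

#### 1.2.3. Strategy for the proof of Theorem 1.4

We first deform $\bar\rho$ in characteristic $p$, until the extension between any two consecutive constituents is wildly ramified in a generic way. All but one of the obstructions to lifting a column of the matrix are then killed by a bounded power of the uniformiser. The remaining one vanishes if certain consecutive constituents are lifted with ratio exactly the cyclotomic character on inertia. This gives a lift to characteristic $0$, which need not be de Rham.

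We then perturb this lift. The first-order obstruction to moving the Hodge filtration of a constituent is a cup product with a Bloch–Kato exponential. Using the Frobenius automorphism of $W(k)$, we show that it vanishes in infinitely many independent directions (Proposition 2.5). After moving in such a direction, the relevant obstruction group has finite exponent. We may then twist the constituents by powers of the cyclotomic character that are $p$-adically small and far apart as integers. The resulting lift is crystalline.

#### 1.2.4. Relation to other works

Before [EG23], crystalline lifts for finite $k$ were constructed by Muller in small dimension [Mul13], and by Gee, Herzig, Liu and Savitt for peu ramifiée representations [GHLS17]. Like these works, we lift a Jordan–Hölder filtration and separate the weights. Our treatment of type II in §4.4 is a form of the familiar unramified twist used to lift très ramifiée classes.

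Making a deformation generic modulo a small power of the uniformiser, and then lifting it with a bounded loss of precision, is close in spirit to the relative deformation theory of Fakhruddin, Khare and Patrikis [FKP21]. Lemma 2.1 is an elementary form of the local duality theory of Serre and Bégueri [Ser61, Bég80].

Over general fields, Merkurjev and Scavia have shown that mod $p$ Galois representations need not lift modulo $p^2$ [MS24]. Our lifts use ramified coefficient rings. The proof of Theorem 1.4 does not use Theorem 1.2.

### 1.3. Setup and notations

Until §5.2, the field $k$ is perfect. Put $K_0:=W(k)[1/p]$. Let $P\subset I$ be the wild inertia group, $K^{\mathrm{ur}}$ the maximal unramified extension, and $\mathbb C_K$ the completion of $\overline K$. The cyclotomic character $\epsilon$ has Hodge–Tate weight $1$.

Coefficients lie in a finite extension $E/\mathbb Q_p$, with ring of integers $\mathcal O$, uniformiser $\varpi$ and residue field $\mathbb F$. A *lattice* is a finite free $\mathcal O$-module with a linear $G_K$-action. All actions and cochains are continuous. Hodge–Tate weights are those of the underlying $\mathbb Q_p$-representation.

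For functions on $G_K$ or $G_K^2$ depending on a parameter $s\in\mathcal O$, we write $O(s^i)$ for a function whose supremum norm is at most a constant times $|s|^i$.

### 1.4. Outline of the paper

In §2 we compute obstruction groups and construct the cohomology classes that we need. In §3 we deform crystalline representations and their extension classes. In §4 we prove Theorems 1.4 and 1.1. In §5 we study liftable characters and prove Theorem 1.6.

## 2. Galois cohomology and period rings

### 2.1. The second cohomology group

For a lattice or a finite $p$-primary $G_K$-module $M$, put
$$\mathsf C(M):=M(-1)_I .$$
This module of coinvariants carries an action of $G_k$.

Recall that $\mathrm{cd}_p I\le1$ and $\mathrm{cd}_pG_k\le 1$. For finite $M$, the Hochschild–Serre spectral sequence therefore gives $H^2(K,M)=H^1(k,H^1(I,M))$. Kummer theory and the valuation of $K^{\mathrm{ur}}$ give maps
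$$H^1(I,M)\longrightarrow H^1(I,\mathsf C(M)(1))=(K^{\mathrm{ur}})^\times\otimes\mathsf C(M)\longrightarrow\mathsf C(M).\tag{2.1}$$

**Lemma 2.1.** *For $M$ finite $p$-primary or a lattice, (2.1) induces a natural isomorphism $H^2(K,M)\simeq H^1(k,\mathsf C(M))$.*

*Proof.* On finite modules both functors are right exact. Every finite module killed by $p^n$ has a presentation by finite sums of modules $\mathrm{Ind}_L^K\mu_{p^n}$ with $L/K$ finite. It suffices to treat these.

By Shapiro's lemma, the map is then obtained by applying $H^1(k_L,-)$ to the valuation $(L^{\mathrm{ur}})^\times/p^n\to\mathbb Z/p^n$. This surjection is split by a uniformiser of $L$. Its kernel has a finite filtration whose graded pieces are quotients of $\bar k$, so the kernel has trivial $H^1$. This proves the finite case.

Let $M$ be a lattice and put $\mathsf C=\mathsf C(M)$. We have
$$H^2(K,M/\varpi^n)=H^1(k,\mathsf C)/\varpi^n,\qquad \varprojlim_n H^2(K,M/\varpi^n)=H^1(k,\mathsf C).$$
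It remains to show that the system $H^1(K,M/\varpi^n)$ is Mittag-Leffler.

Since $\mathsf C$ is finitely generated, the torsion submodule of $H^1(k,\mathsf C)$ is killed by some $\varpi^a$. For $\xi\in H^1(K,M/\varpi^n)$, the obstructions to lifting $\xi$ to the modules $M/\varpi^{n+m}$ form an element $o\in H^1(k,\mathsf C)$ killed by $\varpi^n$. If $\xi$ lifts to $M/\varpi^{n+a}$, then $o$ is $\varpi^a$ times a torsion element. Hence $o=0$, and $\xi$ lifts to every level. ∎

**Corollary 2.2.** *Let $M$ be a lattice.*

1. *Suppose that $\varpi^a\mathsf C(M)=0$. For $N\ge a$, every $2$-cocycle with values in $\varpi^NM$ is the coboundary of a cochain with values in $\varpi^{N-a}M$. The hypothesis persists if the action on $M$ is replaced by one congruent to it modulo $\varpi^{a+1}$.*
2. *Suppose that $\mathsf C(M)$ is torsion-free and that $\mathsf C(M)^{G_k}\to(\mathsf C(M)/\varpi)^{G_k}$ is surjective. Then $H^2(K,M)$ is torsion-free, and every $1$-cocycle with values in $M/\varpi^N$ lifts to a cocycle with values in $M$.*

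*Proof.* In (1), $\varpi^a$ kills $H^2(K,M)$, which gives the first assertion. The module $\mathsf C(M)/\varpi^{a+1}$ depends only on $M/\varpi^{a+1}$, so the second assertion follows from Nakayama's lemma.

In (2), the long exact sequence for multiplication by $\varpi$ shows that $H^1(k,\mathsf C(M))$ is torsion-free. The obstruction to lifting a cocycle is a torsion class, so it vanishes. ∎

### 2.2. Wildly ramified classes

**Lemma 2.3.** *Let $k$ be infinite. Let $M\to M''$ be a non-zero map of finite $\mathbb F_p[G_K]$-modules, with $P$ acting trivially on $M''$. Then the image of $H^1(K,M)\to\mathrm{Hom}(P,M'')$ is infinite.*

*Proof.* Choose a finite Galois extension $L/K$ over which $M$, $M''$ and $\mu_p$ are trivial. Let $K'$ be its maximal tame subextension, with uniformiser $\pi$, residue field $k'$ and absolute ramification index $e'$. The group $G_{K'}=G_LP$ acts trivially on $M''$ and $\mu_p$. Put $\Delta=\mathrm{Gal}(K'/K)$, let $\Delta_0$ be its inertia subgroup, and let $\theta(\sigma)\in k'^\times$ be the residue of $\sigma(\pi)/\pi$.

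Choose $\tilde w\in M(-1)$ with non-zero image $w\in M''(-1)$. For $y\in L^\times$, consider the corestriction to $K$ of the Kummer class $y\otimes\tilde w\in H^1(L,M)$. Its image in $H^1(K',M'')$ is
$$\sum_{\sigma\in\Delta}\sigma(u)\otimes\sigma(w),\qquad u=N_{L/K'}(y).\tag{2.2}$$

Decompose $\mathrm{Hom}_{\mathbb F_p}(M''(-1),\bar k)$ into eigenspaces for $\Delta_0$. We find a linear form $\phi$ and an integer $1\le j\le|\Delta_0|$ such that
$$\phi(w)\ne0,\qquad \phi\circ\sigma=\theta(\sigma)^{-j}\phi\quad(\sigma\in\Delta_0).$$
Replacing $(\phi,j)$ by $(\phi^{1/p},j/p)$ as often as needed, we may assume that $p\nmid j$.

Since $j\le e'<pe'/(p-1)$ and $p\nmid j$, a $p$-th power in $K'^{\mathrm{ur}}$ that is $1$ modulo $\pi^j$ is $1$ modulo $\pi^{j+1}$. Moreover, $(K'^{\mathrm{ur}})^\times/p$ injects into $\mathrm{Hom}(P,\mu_p)$. So the functional
$$(1+\pi^j\mathcal O_{K'})\otimes M''(-1)\to\bar k,\qquad (1+a\pi^j)\otimes z\mapsto\bar a\,\phi(z),$$
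depends only on the restriction of the Kummer class to $P$. For $u=1+a\pi^j$, its value on (2.2) has the form
$$\sum_{\tau\in\mathrm{Gal}(k'/k)}\gamma_\tau\,\tau(\bar a),\qquad \gamma_1=|\Delta_0|\,\phi(w)\neq0,$$
where the $\gamma_\tau$ do not depend on $a$.

For the totally ramified Galois extension $L/K'$, let $\psi$ be the Herbrand function. The norm induces a map $U_L^{\psi(j)}/U_L^{\psi(j)+1}\to U_{K'}^{j}/U_{K'}^{j+1}$ given by a non-constant polynomial $Q$ [Ser79, Chapter V, §6]. Thus $\bar a$ can be any $Q(b)$ with $b\in k'$.

As $k$ is infinite, the tuples $(\tau(b))_\tau$ are Zariski dense in $\bar k^{[k':k]}$. The non-constant polynomial $\sum_\tau\gamma_\tau Q^\tau(X_\tau)$ therefore takes infinitely many values on them. ∎

### 2.3. Period rings

Put $B_e=B_{\mathrm{cris}}^{\varphi=1}$. For $h\ge1$, we have the fundamental exact sequence of Banach representations [BK90, CF00]:
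$$0\to\mathbb Q_p\to B_e\cap t^{-h}B_{\mathrm{dR}}^+\to t^{-h}B_{\mathrm{dR}}^+/B_{\mathrm{dR}}^+\to0.\tag{2.3}$$
For a crystalline representation $W$, put $t_W=D_{\mathrm{dR}}(W)/\mathrm{Fil}^0$. For $h$ large, the connecting map of (2.3) is the Bloch–Kato exponential $\exp:t_W\to H^1(K,W)$.

We use the following facts, all valid for perfect residue fields.

- $H^1(K,\mathbb C_K)=K\cdot\log\epsilon$, while $H^0$ and $H^1$ of $\mathbb C_K(i)$ vanish for $i\ne0$ [Tat67].
- A crystalline representation whose weights are all $0$ is unramified [Fon94].
- A de Rham representation is potentially semistable [Ber02].

**Lemma 2.4.** *Let $W$ be crystalline. Let $J$ be a closed normal subgroup of $I$ acting trivially on $W$, with $I/J$ topologically finitely generated. Then $\{v\in t_W:\exp(v)|_J=0\}$ is finite-dimensional over $\mathbb Q_p$.*

*Proof.* The kernel of $t_W\to H^1(I,W)$ lies in the image of $(B_e\otimes W)^I$, which is finite-dimensional. The kernel of $H^1(I,W)\to H^1(J,W)$ is $H^1(I/J,W)$, which is finite-dimensional too. ∎

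### 2.4. Cup products with exponentials

**Proposition 2.5.** *Let $k$ be infinite and let $W$ be crystalline with $t_W\ne0$. Let $M$ be a lattice, $W\otimes M[1/p]\to M[1/p]$ an equivariant pairing, and $c\in H^1(K,M)$. Then*
$$\{v\in t_W:\ \exp(v)\cup c=0\text{ in }H^2(K,M[1/p])\}$$
*is infinite-dimensional over $\mathbb Q_p$.*

*Proof.* Put $U=\mathsf C(M)[1/p]$ and view it as an unramified representation of $G_{K_0}$. Let $D=(W(\bar k)[1/p]\otimes_{\mathbb Q_p} U)^{G_k}$, with its Frobenius $\varphi$. By Lemma 2.1, the projection $M[1/p]\to U(1)$ is an isomorphism on $H^2$. So we may compute the cup product in $H^2(K,U(1))$.

By Tate's results,
$$H^1\big(K,(t^{-h}B_{\mathrm{dR}}^+/B_{\mathrm{dR}}^+)\otimes U(1)\big)=H^1(K,\mathbb C_K\otimes U)=(K\otimes_{K_0}D)\cdot\log\epsilon .$$
Hence (2.3) gives a connecting map $\partial_K:K\otimes_{K_0}D\to H^2(K,U(1))$. We have $\exp(v)\cup c=\partial_K(v\cup c)$, and the map $v\mapsto v\cup c$ is $K$-linear.

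Corestriction from $K$ to $K_0$ commutes with connecting maps. On $K\otimes_{K_0}D$ it is the trace. On $H^2(-,U(1))$ it is bijective by Lemma 2.1, because $\mathrm{Ind}_K^{K_0}U\to U$ is an isomorphism on inertia coinvariants. Therefore
$$\exp(v)\cup c=0\iff\partial_{K_0}\big(\mathrm{Tr}_{K/K_0}(v\cup c)\big)=0.\tag{2.4}$$

Extend the Frobenius of $K_0^{\mathrm{ur}}$ to an automorphism $\tilde\varphi$ of $\overline K$. It preserves the valuation and normalises $G_{K_0}$. Conjugation by $\tilde\varphi$ fixes $\epsilon$ and induces the identity on $G_k$. Let $\tilde\varphi$ act trivially on $U$, and by transport of structure on $\mathbb Q_p(1)$ and on (2.3).

Then $\partial_{K_0}$ is $\tilde\varphi$-equivariant. On its source $D$, the automorphism $\tilde\varphi$ acts as $\varphi$. On its target $H^1(k,U)$ it acts trivially, since (2.1) is compatible with automorphisms of valued fields. Hence
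$$\partial_{K_0}\big((\varphi-1)D\big)=0.\tag{2.5}$$

Choose $v_0\neq0$ in $t_W$ and put $d=\mathrm{Tr}_{K/K_0}(v_0\cup c)$. As $D$ is finite-dimensional, there is a relation $\sum_{i=0}^mb_i\varphi^i(d)=0$ with $b_i\in K_0$ not all zero. For $y\in K_0$, put $a(y)=\sum_i\varphi^{-i}(b_iy)$. Then
$$a(y)\,d\equiv\sum_i\varphi^i\big(\varphi^{-i}(b_iy)\,d\big)=y\sum_ib_i\varphi^i(d)=0\pmod{(\varphi-1)D}.$$
By (2.4) and (2.5), we get $\exp(a(y)v_0)\cup c=0$.

The kernel of $y\mapsto a(y)$ is the solution space of a non-zero linear difference equation. It is therefore finite-dimensional over $K_0^{\varphi=1}=\mathbb Q_p$. Since $k$ is infinite, $K_0$ is infinite-dimensional over $\mathbb Q_p$, and the claim follows. ∎

## 3. Deformations of crystalline representations

### 3.1. Moving the Hodge filtration

**Lemma 3.1.** *Let $\alpha$ be a lattice in a crystalline representation $V$. Put $W=\mathrm{End}_E(V)$ and let $v\in t_W$. There are a cocycle $x$ representing $-\exp(v)$ and, for all small $s\in\mathcal O$, crystalline actions $\alpha_s$ on the same $\mathcal O$-module such that*
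$$\alpha_s=(1+sx+O(s^2))\,\alpha .$$

*Proof.* Split the filtration of $D_{\mathrm{dR}}(V)$ over the semisimple ring $K\otimes E$. Then $v$ lifts to an endomorphism $\tilde v$ of $D_{\mathrm{dR}}(V)$ that lowers the grading. In particular $\tilde v$ is nilpotent.

For $h$ large, $\mathcal L=t^{-h}B_{\mathrm{dR}}^+\otimes_KD_{\mathrm{dR}}(V)$ contains $B_{\mathrm{dR}}^+\otimes V$. Put
$$X=(B_e\otimes V)\cap\mathcal L,\qquad Y=\mathcal L/(B_{\mathrm{dR}}^+\otimes V).$$
By (2.3), these are Banach representations over $E$, and the natural map $f_0:X\to Y$ is surjective with kernel $V$. Let $f_1:X\to Y$ be the equivariant map induced by $\tilde v$. Choose a continuous $E$-linear section $\sigma$ of $f_0$, and put $S=\sigma f_1$.

For small $s$, the kernel of $f_0+sf_1=f_0(1+sS)$ is the $G_K$-stable subspace $V_s=(1+sS)^{-1}V$. Transporting its action to $V$ gives
$$\alpha_s(g)=(1+sS)\,g\,(1+sS)^{-1}|_V=\big(1+s(S-gSg^{-1})+O(s^2)\big)\,g|_V .$$
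The error is uniform because $G_K$ acts on $X$ by uniformly bounded operators. The element $S|_V\in B_e\otimes W$ lifts $v$, so $x(g)=(S-gSg^{-1})|_V$ represents $-\exp(v)$. For small $s$, the action $\alpha_s$ preserves the lattice.

It remains to see that $V_s$ is crystalline. View $A_s=(1+sS)^{-1}|_V$ as a matrix over $B_e\otimes E$. By the definition of $V_s$, the matrix $(1+s\tilde v)A_s$ has entries in $B_{\mathrm{dR}}^+\otimes E$. Since $\det(1+s\tilde v)=1$, we obtain
$$\det A_s\in(B_e\cap B_{\mathrm{dR}}^+)\otimes E=E .$$
This determinant tends to $1$ as $s\to0$. So for small $s$ the equivariant map $B_e\otimes V_s\to B_e\otimes V$ is bijective, and $V_s$ is crystalline. ∎

### 3.2. Moving extension classes

**Lemma 3.2.** *Let $M$ be a lattice with action $m$, and let $c$ be a $1$-cocycle with values in $M$. For $s$ in a sequence of non-zero elements tending to $0$, let $M_s$ be the same $\mathcal O$-module with an action*
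$$m_s=(1+sx+O(s^2))\,m,$$
*where $x$ is a cocycle with values in $\mathrm{End}_E(M[1/p])$. Assume the following.*

1. *$x\cup c=0$ in $H^2(K,M[1/p])$.*
2. *There is a subgroup $H\subset I$ acting trivially on $M(-1)$ such that the images of the $x(g)$, for $g\in H$, span $M[1/p]$.*

*Then $\mathsf C(M_s)$ is finite for small $s$, and there are cocycles $c_s$ with values in $M_s$ such that $c_s=c+O(s)$.*

*Proof.* For $g\in H$, the element $g-1$ acts on $M_s(-1)$ as $s(x(g)+O(s))$. Finitely many $g$ suffice in (2). Hence there is an integer $a$ such that $s\varpi^a$ kills $\mathsf C(M_s)$ for all small $s$.

Write $d$ and $d_s$ for the differentials on cochains of $M$ and $M_s$. Then
$$d_sc(g,g')=s\,x(g)m(g)c(g')+O(s^2)=s\,(x\cup c)(g,g')+O(s^2).$$
By (1), we can write $x\cup c=db$ for a cochain $b$ with values in $M[1/p]$. Thus $d_s(c-sb)=O(s^2)$. By Corollary 2.2 (1), this $2$-cocycle equals $d_sb_s$ with $b_s=O(s)$. Take $c_s=c-sb-b_s$. ∎

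### 3.3. Crystalline extensions

The following criterion is standard. We include its proof because $k$ is not assumed finite.

**Lemma 3.3.** *Let $0=V_0\subset\dots\subset V_r$ be representations over $E$ with crystalline graded pieces $\beta_1,\dots,\beta_r$. Suppose that for all $i<j$ one of the following holds.*

1. *All weights of $\mathrm{Hom}_E(\beta_j,\beta_i)$ are at least $2$.*
2. *$\mathrm{Hom}_E(\beta_j,\beta_i)=\Lambda(1)$, with $\Lambda$ unramified and $\Lambda^{G_k}=0$.*

*Then $V_r$ is crystalline.*

*Proof.* In both cases $D_{\mathrm{cris}}(\mathrm{Hom}_E(\beta_j,\beta_i))^{\varphi=1/p}=0$. In case (1) this is because all slopes are at most $-2$. In case (2) this space is $\Lambda^{G_k}$.

Assume that $V_{j-1}$ is crystalline and put $W=\mathrm{Hom}_E(\beta_j,V_{j-1})$. Then $W$ is crystalline, its weights are at least $1$, and $D_{\mathrm{cris}}(W)^{\varphi=1/p}=0$. The representation $V_j$ defines an extension $\widetilde W$ of $E$ by $W$, and $V_j$ is a quotient of $\widetilde W\otimes_E\beta_j$. It suffices to show that $\widetilde W$ is crystalline.

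The graded pieces of $B_{\mathrm{dR}}^+\otimes W$ are sums of modules $\mathbb C_K(i)$ with $i\ge1$. So the extension splits over $B_{\mathrm{dR}}^+$. Hence $\widetilde W$ is de Rham, and therefore potentially semistable. Inertia acts on $D_{\mathrm{pst}}(\widetilde W)$ unipotently and through a finite quotient, so it acts trivially. Finally, the monodromy operator is given by an element of $D_{\mathrm{cris}}(W)^{\varphi=1/p}$, so it vanishes. ∎

## 4. Liftable characters imply crystalline lifts

This section is devoted to the following statement.

**Theorem 4.1.** *Let $k$ be infinite and perfect. Let $\bar\rho$ be a mod $p$ representation of $G_K$ with a Jordan–Hölder filtration $0=\overline T_0\subset\dots\subset\overline T_r$. If all characters occurring in $(\bar\rho|_I)^{\mathrm{ss}}$ are liftable, then $\bar\rho$ and its filtration lift to a crystalline lattice with a $G_K$-stable filtration by $\mathcal O$-direct summands.*

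**Corollary 4.2.** *Theorem 1.1 holds.*

*Proof.* Assume condition (1), and let $K'/K$ be finite unramified. A character $\bar\chi$ of $I$ of order $m$ extends to $G_{K'(\mu_m)}$, as a power of the Kummer character of an $m$-th root of a uniformiser. So $\bar\chi$ is liftable relative to $K'$. Condition (2) now follows from Theorem 4.1 if $k$ is infinite, and from Theorem 1.2 if $k$ is finite. The converse is clear. ∎

### 4.1. The irreducible constituents

Take $E$ large enough that the constituents $\bar\alpha_i=\overline T_i/\overline T_{i-1}$ and the characters below are defined over it. Each $\bar\alpha_i$ is absolutely irreducible. So $P$ acts trivially on it, and the characters in $\bar\alpha_i|_I$ form a single $G_k$-orbit.

Choose a character $\bar\chi_i$ in this orbit, and put $K_i=K_{\bar\chi_i}$. Choose a crystalline character $\chi_i$ of $G_{K_i}$ as in Definition 1.3. By Clifford theory,
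$$\bar\alpha_i=\mathrm{Ind}_{K_i}^K\big((\chi_i\bmod\varpi)\otimes\bar\lambda_i\big),$$
with $\bar\lambda_i$ unramified and absolutely irreducible. Since $\mathrm{cd}_pG_k\le1$, the representation $\bar\lambda_i$ lifts to an unramified lattice $\lambda_i$. Then
$$\alpha_i:=\mathrm{Ind}_{K_i}^K(\chi_i\otimes\lambda_i)$$
is a crystalline lift of $\bar\alpha_i$.

Call $i<r$ *critical* if $\bar\alpha_i|_I$ and $\bar\alpha_{i+1}(1)|_I$ have a character in common. Then they have the same set of characters, and $K_i=K_{i+1}$. Let $w_i$ be the average of the weights of $\chi_i$. We make our choices by descending induction on $i$, subject to two rules.

- If $i$ is critical, we take $\chi_i=\chi_{i+1}\epsilon$. If moreover $\bar\lambda_i\simeq\bar\lambda_{i+1}$, we take $\lambda_i=\lambda_{i+1}$.
- If $i$ is not critical, we multiply $\chi_i$ by a power of $\epsilon^{p-1}$ so that $w_i\ge w_{i+1}+1$.

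Put $M_i=\mathrm{Hom}_{\mathcal O}(\alpha_{i+1},\alpha_i)$.

**Lemma 4.3.** *After any finite extension of $E$, the following hold.*

1. *If $i$ is not critical, then $\mathsf C(M_i)=0$.*
2. *For every $i<r$, the module $H^2(K,M_i)$ is torsion-free.*
3. *For $j\ge i+2$, the module $\mathsf C(\mathrm{Hom}(\alpha_j,\alpha_i))$ is finite.*

*Proof.* The restriction $\alpha_i|_I$ is a direct sum of conjugates of $\chi_i|_I$, and the $[K_i:K]$ conjugates are distinct modulo $\varpi$. A character that is non-trivial modulo $\varpi$ has no coinvariants. This gives (1).

For critical $i$, it also gives
$$\mathsf C(M_i)=\mathrm{Ind}_{K_i}^K\mathrm{Hom}(\lambda_{i+1},\lambda_i).$$
By Schur's lemma, the invariants of this module modulo $\varpi$ are zero or are spanned by the identity, which lifts. So (2) follows from Corollary 2.2 (2).

The average weight of a character depends only on its restriction to $I$, and it is unchanged by conjugation. For $j\ge i+2$ we have $w_i>w_j+1$. Hence $\mathrm{Hom}(\alpha_j,\alpha_i)(-1)|_I$ is a sum of non-trivial characters, which proves (3). ∎

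Put $N=r^2+2$, and enlarge $E$ by adjoining an $N$-th root $\varpi$ of its uniformiser. Then $R:=\mathcal O/\varpi^N$ is an $\mathbb F$-algebra, and $\alpha_i/\varpi^N=\bar\alpha_i\otimes_{\mathbb F}R$. The field $E$ is fixed from now on. Finally, put
$$J=P\cap\ker\epsilon\cap\textstyle\bigcap_i\ker\alpha_i .$$
This is a closed normal subgroup of $G_K$. The group $P/J$ is a compact $p$-adic Lie group, and $I/P$ is procyclic. So $P/J$ and $I/J$ are topologically finitely generated.

### 4.2. A deformation in characteristic $p$

We write filtered representations as block upper triangular matrices. If the diagonal blocks are trivial on $J$, then the restriction to $J$ of each $(i,i+1)$ block is a homomorphism.

**Lemma 4.4.** *There is a block upper triangular lift $\rho_R$ of $\bar\rho$ to $R$, with diagonal blocks $\alpha_i/\varpi^N$, such that each $(i,i+1)$ block is non-zero on $J$ modulo $\varpi^2$.*

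*Proof.* Start from $\rho=\bar\rho\otimes R$ and treat $i=1,\dots,r-1$ in turn. Let $T$ be the current representation and let $T_i$ be the $i$-th step of its filtration.

For a cocycle $z$ with values in $\mathrm{Hom}_R(T/T_i,T_i)$, the map $(1+\varpi z)\rho$ is again a representation lifting $\bar\rho$. It has the same diagonal blocks as $\rho$, and the same $(l,l+1)$ blocks for $l\ne i$.

Apply Lemma 2.3 to the surjection
$$\mathrm{Hom}_R(T/T_i,T_i)\longrightarrow\mathrm{Hom}_{\mathbb F}(\bar\alpha_{i+1},\bar\alpha_i).$$
Only finitely many homomorphisms from $P$ to the target vanish on $J$. So we can choose $z$ whose image is non-zero on $J$. At least one of $\rho$ and $(1+\varpi z)\rho$ then has the required property at $i$. ∎

### 4.3. A lift to characteristic $0$

**Proposition 4.5.** *There is a block upper triangular lift $\rho_0$ of $\bar\rho$ to $\mathcal O$ with diagonal blocks $\alpha_1,\dots,\alpha_r$.*

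*Proof.* Put $N_j=N-(j-1)r$, so that $N_j\ge2$. We construct lattices $T_1\subset\dots\subset T_r$ with graded pieces $\alpha_j$, such that $T_j$ agrees modulo $\varpi^{N_j}$ with the $j$-th step of $\rho_R$. Take $T_0=0$ and $T_1=\alpha_1$, and suppose that $T_{j-1}$ has been constructed.

Let $S=\sum_{g\in J}(g-1)T_{j-1}$. This submodule is $G_K$-stable. For $i\le j-2$, the intersection $S\cap T_i$ contains $(g-1)T_{i+1}$ for all $g\in J$. By Lemma 4.4, its image in $\alpha_i$ is not contained in $\varpi^2\alpha_i$.

Since $\bar\alpha_i$ is irreducible, the non-zero stable submodules of $\alpha_i$ are the $\varpi^a\alpha_i$. Hence $\varpi T_i\subset S+T_{i-1}$ for $i\le j-2$, and so
$$\varpi^rT_{j-2}\subset S.\tag{4.1}$$

Put $M=\mathrm{Hom}(\alpha_j,T_{j-1})$ and $M'=\mathrm{Hom}(\alpha_j,T_{j-2})$, so that $M/M'=M_{j-1}$. The $j$-th step of $\rho_R$ gives a class $\xi\in H^1(K,M/\varpi^{N_{j-1}})$. The obstruction to lifting $\xi$ to $H^1(K,M)$ is a torsion class $o\in H^2(K,M)$.

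By Lemma 4.3 (2), the image of $o$ in $H^2(K,M_{j-1})$ is zero. So $o$ comes from $H^2(K,M')$. As $J$ acts trivially on $\alpha_j(1)$, the inclusion (4.1) shows that $\varpi^r$ kills the map $\mathsf C(M')\to\mathsf C(M)$. By Lemma 2.1, we get $\varpi^ro=0$.

Now $\varpi^ro$ is the obstruction to lifting $\xi$ modulo $\varpi^{N_j}$. That class therefore lifts to $H^1(K,M)$, and a lift defines $T_j$. ∎

### 4.4. Perturbing the lift

A *configuration* consists of actions $\beta_i$ of $G_K$ on the $\mathcal O$-modules underlying the $\alpha_i$, together with cocycles $c_i$ with values in $\mathrm{Hom}(\beta_{i+1},\beta_i)$. We give the set of configurations the topology of uniform convergence.

A block upper triangular representation defines a configuration, its $(i,i+1)$ block being $c_i\beta_{i+1}$. Let $\mathcal B_0$ be the configuration of $\rho_0$.

**Lemma 4.6.** *Every configuration sufficiently close to $\mathcal B_0$ comes from a block upper triangular lift of $\bar\rho$.*

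*Proof.* We construct the blocks $(i,j)$ with $j\ge i+2$ by induction on $j-i$, in such a way that they tend to the blocks of $\rho_0$ as the configuration tends to $\mathcal B_0$.

Form the block matrix with indices $i,\dots,j$ from the blocks already constructed and the $(i,j)$ block of $\rho_0$. Its failure to be a homomorphism is a $2$-cocycle with values in $\mathrm{Hom}(\beta_j,\beta_i)$. This cocycle tends to $0$. By Lemma 4.3 (3) and Corollary 2.2 (1), it is the coboundary of a cochain that also tends to $0$. We use this cochain to correct the $(i,j)$ block.

Close enough to $\mathcal B_0$, the resulting representation is congruent to $\rho_0$ modulo $\varpi$. ∎

We divide the critical indices into three types.

- *Type I:* $K_i\ne K$.
- *Type II:* $K_i=K$ and $\lambda_i=\lambda_{i+1}$.
- *Type III:* $K_i=K$ and $\bar\lambda_i\not\simeq\bar\lambda_{i+1}$.

For configurations congruent to $\mathcal B_0$ modulo $\varpi$, we define a condition $(*_i)$.

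- If $i$ is of type III, $(*_i)$ says that $I$ acts on $\beta_i$ and $\beta_{i+1}(1)$ through the same scalar character.
- Otherwise, $(*_i)$ says that $\mathsf C(\mathrm{Hom}(\beta_{i+1},\beta_i))$ is finite.

**Remark 4.7.** Suppose that $(*_i)$ holds. Replace $(\beta_i,\beta_{i+1})$ by a sufficiently close pair, which in type III is required to satisfy $(*_i)$. Then $(*_i)$ still holds, and $c_i$ can be replaced by a cocycle for the new pair that is as close to $c_i$ as we wish.

Outside type III, this follows from Corollary 2.2 (1). In type III it follows from Corollary 2.2 (2), because $\mathrm{Hom}(\bar\lambda_{i+1},\bar\lambda_i)$ has no non-zero invariants.

**Proposition 4.8.** *Every neighbourhood of $\mathcal B_0$ contains a configuration in which all $\beta_i$ are crystalline and all conditions $(*_i)$ hold.*

*Proof.* We treat $i=1,\dots,r-1$ in turn, each time making an arbitrarily small change. Before step $i$, the following hold:

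- all $\beta_l$ are crystalline;
- $(*_l)$ holds for $l<i$;
- $\beta_l=\alpha_l$ for $l\ge i$.

If $i$ is non-critical or of type III, then $(*_i)$ already holds, and we change nothing.

*Type I.* Put $V=\alpha_i[1/p]$ and $W=\mathrm{End}_E(V)$. Since $I$ does not act on $V$ by scalars, the crystalline representation $W$ is ramified. So it has a non-zero weight. Being self-dual, it has a positive weight, and hence $t_W\ne0$.

Let $W$ act on $M_i[1/p]$ by composition. By Proposition 2.5 and Lemma 2.4, there is $v\in t_W$ with
$$\exp(v)\cup c_i=0,\qquad\exp(v)|_J\ne0 .$$
Let $x$ and $\alpha_{i,s}$ be given by Lemma 3.1.

Since $J$ is normal in $G_K$ and acts trivially on $V$, the subspace $\sum_{g\in J}x(g)V$ is $G_K$-stable. It is non-zero, so it equals $V$. Thus Lemma 3.2 applies to $\mathrm{Hom}(\alpha_{i+1},\alpha_{i,s})$ with $H=J$.

For small $s\neq0$, replace $\beta_i$ by $\alpha_{i,s}$, and replace $c_i$ by the cocycle that Lemma 3.2 provides. Then $(*_i)$ holds. If $i>1$, the index $i-1$ is not of type III, because $K_i\ne K$. So we can adjust $c_{i-1}$ by Remark 4.7.

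*Type II.* Write $\lambda=\lambda_i$, so that $M_i=\mathrm{End}(\lambda)(1)$. The map (2.1) sends $c_i|_I$ to an element
$$\nu\in\mathrm{End}(\lambda)^{G_k}=\mathcal O.$$
After adding to $c_i$ a small multiple of the Kummer cocycle of a uniformiser of $K$, we may assume that $\nu\neq0$.

By Lemma 2.1, we have $H^2(K,M_i[1/p])=H^1(k,\mathrm{End}(\lambda)[1/p])$. The Hochschild–Serre spectral sequence is multiplicative. So for $y\in H^1(k,\mathrm{End}(\lambda)[1/p])$, this identification sends $y\cup c_i$ to $\pm\nu y$. We can therefore choose an unramified cocycle $y$ with
$$(\log\epsilon+y)\cup c_i=0 .$$

Let $s=2(p-1)p^n$ with $n\to\infty$. The map $(1+sy)\lambda$ is a representation of $G_k$ up to an error $O(s^2)$. Since $\mathrm{cd}_pG_k\le1$, there are unramified representations $\lambda_s=(1+sy+O(s^2))\lambda$. Put
$$\alpha_{i,s}=\chi_i\epsilon^s\otimes\lambda_s=\big(1+s(\log\epsilon+y)+O(s^2)\big)\,\alpha_i .$$
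This representation is crystalline. As $\log\epsilon$ is non-zero on $I$, Lemma 3.2 applies with $H=I$.

For $n$ large, replace $\beta_i$ by $\alpha_{i,s}$ and $c_i$ by the resulting cocycle. Also replace $\beta_l$ by $\beta_l\epsilon^s$ for all $l<i$. This does not affect $c_l$ or $(*_l)$ for $l<i-1$. If $i-1$ is of type III, then $(*_{i-1})$ is preserved. In all cases we can adjust $c_{i-1}$ by Remark 4.7. ∎

### 4.5. Obtaining the crystalline lift

*Proof of Theorem 4.1.* Choose an open neighbourhood of $\mathcal B_0$ to which Lemma 4.6 applies. Choose in it a configuration as in Proposition 4.8.

Replace each $\beta_i$ by $\beta_i\epsilon^{n_i}$, where the integers $n_i$ satisfy the following:

- each $n_i$ is divisible by $2(p-1)p^n$, with $n$ large;
- $n_i=n_{i+1}$ if $i$ is of type III;
- $n_i-n_{i+1}$ is a large positive integer otherwise.

By Remark 4.7, we can adjust the $c_i$ so that the new configuration stays in the chosen neighbourhood. By Lemma 4.6, it comes from a block upper triangular lift $\rho$ of $\bar\rho$. The diagonal blocks of $\rho$ are crystalline.

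Let $i<j$. If some index in $\{i,\dots,j-1\}$ is not of type III, then all weights of $\mathrm{Hom}(\beta_j,\beta_i)$ are at least $2$, by the choice of the $n_l$.

Otherwise $\mathrm{Hom}(\beta_j,\beta_i)=\Lambda(j-i)$ with $\Lambda$ unramified. For $j-i\ge2$ the weights are again at least $2$. For $j=i+1$ we have $\Lambda^{G_k}=0$, since this already holds modulo $\varpi$.

By Lemma 3.3, the lift $\rho$ is crystalline. ∎

## 5. Dependence on the residue field

### 5.1. Liftable characters

For a finite extension $F/\mathbb Q_p$ with residue field $\mathbb F_q$, let $\chi_F$ be a Lubin–Tate character. It is crystalline, and its reduction has order $q-1$ on inertia. If $F\subset K'$, then its restriction to $G_{K'}$ is crystalline.

*Proof of Corollary 1.5.* By Theorems 1.2 and 4.1, it suffices to show that every character $\bar\chi$ of $I$ is liftable. Let $m$ be its order.

Suppose first that $K$ contains a finite extension $F/\mathbb Q_p$ such that $e(K/F)$ is a power of $p$. Put $F'=F(\mu_m)\subset K_{\bar\chi}$, with residue field $\mathbb F_q$. Then $m$ divides $q-1$, and the reduction of $\chi_{F'}$ still has order $q-1$ on $I$. Since tame inertia is procyclic, $\bar\chi$ is a power of this reduction. So $\bar\chi$ is liftable.

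The maximal tame subextension of $K/K_0$ has the form $K_0((p[u])^{1/e_0})$. Here $u\in k^\times$, and $e_0$ is the prime-to-$p$ part of $e$. A field $F$ as above exists if $e_0=1$, if $u$ is algebraic over $\mathbb F_p$, or if $u$ is an $e_0$-th power. This proves cases (1) and (2). It also proves the last assertion, using the unramified extension with residue field $k(u^{1/e_0})$.

In case (3), the tame inertia group of $K$ is an open subgroup of that of $\mathbb Q_p$. So $\bar\chi$ extends to the latter group. The extension is a power of the reduction of $\chi_F$ for some finite unramified $F/\mathbb Q_p$, and $F$ is contained in $K$. ∎

**Example 5.1.** Let $p$ be odd, let $k$ be the perfection of $\mathbb F_p(u)$, and let $K=K_0(\sqrt{p[u]})$.

The element $u$ is not a square in $k\overline{\mathbb F}_p$. Hence $K\otimes_{\mathbb Q_p}E$ is a field for every finite $E/\mathbb Q_p$. The filtration attached to a crystalline character of $G_K$ therefore has a single jump, so the character is an unramified twist of a power of $\epsilon$. The order of its reduction on $I$ divides $(p-1)/2$.

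The Kummer character of a $(p-1)$-st root of a uniformiser has order $p-1$ on $I$. It therefore has no crystalline lift.

### 5.2. The imperfect residue field case

Let $K$ be as in Theorem 1.6. Choose lifts $X_1,\dots,X_d\in\mathcal O_K$ of a $p$-basis of $k$, and put $L=W(k^{\mathrm{perf}})[1/p]$. Define embeddings $\iota_0,\iota_1:K\to L$ lifting $k\subset k^{\mathrm{perf}}$ by
$$\iota_0(X_1)=[\overline X_1],\qquad \iota_1(X_1)=(1+p)[\overline X_1],\qquad \iota_0(X_i)=\iota_1(X_i)=[\overline X_i]\quad(i>1).$$

Brinon attaches to a crystalline representation $V$ of $G_K$ a $K$-vector space $D$ of the same dimension [Bri06]. It carries a Frobenius, a quasi-nilpotent integrable connection $\nabla$, and a filtration satisfying Griffiths transversality. The Frobenius structures attached to two Frobenius lifts on $\mathcal O_K$ differ by the Taylor series of $\nabla$.

We also use base change to the perfection ([BT08, Proposition 4.14], see also [Abh23, §2.3]). It says that $\iota_0^*V$ is crystalline, with filtered $\varphi$-module $L\otimes_{\iota_0}D$. The same holds for $\iota_1$, on replacing $X_1$ by $X_1/(1+p)$.

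Since $\iota_0\equiv\iota_1$ modulo $p$, the Taylor series of $\nabla$ identifies the two $\varphi$-modules. This identification respects the filtrations if the filtration of $D$ is $\nabla$-stable. In that case $\iota_0^*V\simeq\iota_1^*V$.

*Proof of Theorem 1.6.* A mod $p$ character of a finite unramified extension of $K$ is tame. As in §5.1, it is the product of an unramified character and a power of a reduced Lubin–Tate character. Hence condition (1) holds.

Let $\bar\rho$ be the extension of $\mathbb F_p$ by $\mu_p$ given by the Kummer class of $pX_1$. Then $\iota_0^*\bar\rho$ and $\iota_1^*\bar\rho$ are given by the Kummer classes of $p$ and $p(1+p)$. Suppose that $\bar\rho$ has a crystalline lift $T$ over $\mathcal O$, and put $T_j=\iota_j^*T$.

Our hypotheses imply that $\mathbb Q_p$ is algebraically closed in $K$. So $K\otimes E$ is a field, and the module $D$ attached to $T[1/p]$ is two-dimensional over it. Let $a\le b$ be the jumps of its filtration.

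*Suppose that $b-a=1$.* A Tate twist of $T_0$ is then crystalline with weights $0$ and $1$, so it is the Tate module of a $p$-divisible group [Kis06, Corollary 2.2.6]. By Fontaine's bound for finite flat group schemes killed by $p$ [Fon85, Théorème A], the upper ramification groups $G_L^v$ act trivially on $T_0/\varpi$ for $v>1/(p-1)$, in the numbering of [Ser79]. But $L(\mu_p,p^{1/p})/L$ has an upper break at $p/(p-1)$. This is a contradiction.

*Suppose that $b-a\ne1$.* Griffiths transversality then shows that the filtration is $\nabla$-stable. Hence $T_0[1/p]\simeq T_1[1/p]$. Rescaling this isomorphism gives a non-zero equivariant map $T_1/\varpi\to T_0/\varpi$.

Both sides are non-split extensions of $\mathbb F$ by $\mathbb F(1)$, and $\mathbb F(1)\not\simeq\mathbb F$. So the map is an isomorphism. The classes of $p$ and $p(1+p)$ in $L^\times\otimes\mathbb F$ are therefore proportional. They have the same valuation, so they are equal. Thus $1+p$ is a $p$-th power in $L$, which is false. ∎
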